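\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\tM}{{\widetilde{M}}}
\newcommand{\tN}{{\widetilde{N}}}
\newcommand{\oS}{\overline{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand{\QHS}{$\Q$HS$^3$}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Kida's formula for links]{Kida's formula for links:\\ its exact range and its form for positive $\mu$}
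\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{link, branched cover, Iwasawa invariants, Kida's formula, Reidemeister torsion, arithmetic topology}

\begin{abstract}
We study Ueki's analogue of Kida's formula for branched $\Zp$-covers of 3-manifolds. For every morphism whose monodromy group is a $p$-group, we determine when the $\mu$-invariant vanishes upstairs, and we prove the formula under this condition alone. Conversely, the formula fails over every tower with positive $\mu$-invariant. What survives in general is a congruence modulo $2(p-1)$ involving both $\lambda$ and $\mu$. A surgery construction shows that this congruence is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$. Under the analogy between knots and primes (\cite{Mor}), a $\Zp$-extension of a number field corresponds to a branched $\Zp$-cover $\tM=\{M_n\}_n$ of a 3-manifold. Such a tower has Iwasawa invariants $\lambda_\tM$ and $\mu_\tM$ (\cite{HMM}, \cite{KM}, \cite{U1}). For a morphism $f:\tN\to\tM$ of towers with branch link $\oS$, Ueki \cite{U1} proved the following analogue of Kida's formula \cite{Kida}:
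\begin{equation}\label{K}
\lambda_\tN-1=\deg(f)(\lambda_\tM-1)+R(f),\qquad R(f)=\sum_w(e_w-1).
\end{equation}
Here the $e_w$ are the branch indices in the high layers. His theorem assumes that the towers consist of rational homology 3-spheres (\QHS), that $f$ is Galois of $p$-power degree, that $\oS$ is infinitely inert in $\tM$, that no component of $\oS$ is inert in the bottom layer of $f$, and that $\mu_\tM=0$. We decide which of these conditions are needed, and we find what remains true when \eqref{K} fails.

The paper is arranged as follows. Sections 2 and 3 set up towers and their morphisms. A \emph{$p$-morphism} is a morphism, Galois or not, whose monodromy group is a $p$-group. Section 4 recalls earlier work. In Section 5 we prove the main theorem. In it, $\kappa(f)$ is the sum of the $p$-adic valuations of the branch indices of the totally decomposed branch knots upstairs.

\begin{thmA}
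Let $f:\tN\to\tM$ be any $p$-morphism.

{\rm(1)} We have $\mu_\tN=0$ if and only if $\mu_\tM=0$ and no component of $\oS$ is totally decomposed in $\tM$.

{\rm(2)} If $\mu_\tN=0$, then \eqref{K} holds.

{\rm(3)} Whenever the Iwasawa module of $\tN$ is torsion (for instance, if $\tN$ consists of \QHS's), the following holds modulo $2(p-1)$:
\[
\lambda_\tN-1\equiv\deg(f)(\lambda_\tM-1)+R(f)+p(p-1)\bigl(\mu_\tN-\mu_\tM+\kappa(f)\bigr).
\]
\end{thmA}

The same section contains a Chevalley--Weil formula and a version of (1) and (2) for $\Zp^d$-covers.

In Section 6 we show that the theorem is sharp. Over \emph{every} tower with $0<\mu_\tM<\infty$ there are cyclic $p$-morphisms, with a fixed type of infinitely inert branch knot, for which $\lambda_\tN$ is unbounded. Thus $\mu_\tM=0$ is necessary as well as sufficient for \eqref{K} to hold in all such covers. Totally decomposed branch knots and groups other than $p$-groups also destroy the formula (Theorem \ref{nec}). For large values of the invariants, the only relations are the congruence (3) and the parity of $\lambda_\tM$ (Theorem \ref{opt}). For odd $p$ and the simplest type of branching, we list all possible values (Corollary \ref{list}).

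\section{Branched $\Zp$-covers and $\Lambda$-modules}

\subsection{$\Lambda$-modules}
Put $\Lambda=\Zp[[T]]$ and $t=1+T$, and let $Q$ be the fraction field of $\Lambda$. The symbol $\doteq$ means equality up to a unit. For a finitely generated $\Lambda$-module $E$, let $\cha E$ be its characteristic element, with $\cha E=0$ if $E$ is not torsion. For a bounded complex $C$ of finitely generated $\Lambda$-modules with torsion homology, put
\[
[C]=\prod_i(\cha H_i(C))^{(-1)^{i+1}}.
\]
This is multiplicative in short exact sequences.

Let $\zeta$ be a root of unity of $p$-power order, and $\pi$ a uniformizer of $\Zp[\zeta]$. Write a nonzero $F\in\Lambda[\zeta]$ as $\pi^kF_0$, where $F_0\bmod\pi\in\F_p[[T]]$ is nonzero of order $j$ in $T$. We put $\mu_\pi(F)=k$ and $\lambda(F)=j$, and we write $\mu$ for $\mu_\pi$ when $\zeta=1$. Both functions extend additively to the fraction field, and we put $\mu_\pi(0)=\infty$. If $\zeta$ has order $p$, the norm to $\Lambda$ satisfies $\Nm\pi\doteq p$ and $\Nm F_0\equiv F_0^{p-1}\bmod\pi$. Hence
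\begin{equation}\label{norm}
\mu(\Nm F)=\mu_\pi(F),\qquad \lambda(\Nm F)=(p-1)\lambda(F).
\end{equation}

\subsection{Branched $\Zp$-covers}
Let $M$ be a closed connected oriented 3-manifold, $L\subset M$ a link with exterior $W$, and $\tau:\pi_1(W)\to\Zp$ a homomorphism with dense image. The branched covers $M_n\to M$ defined by $\tau\bmod p^n$ form a \emph{branched $\Zp$-cover}, or \emph{tower}, $\tM=\{M_n\}_n$. We always assume that $L\neq\emptyset$ and that $\tau$ is nonzero on each meridian of $L$. If $M$ is a \QHS, this is arranged by discarding the unbranched components. A component of $L$ is \emph{totally branched} if $\tau$ sends its meridian to a unit. Such a component exists whenever $H_1(M;\F_p)=0$.

Put
\[
\cH_\tM=\varprojlim_n H_1(M_n;\Zp),\quad \Delta_\tM=\cha\cH_\tM,\quad \mu_\tM=\mu(\Delta_\tM),\quad \lambda_\tM=\lambda(\Delta_\tM).
\]
Thus $\mu_\tM<\infty$ means that $\cH_\tM$ is torsion, and $\lambda_\tM$ is defined in that case. If all $M_n$ are \QHS's, then $\mu_\tM<\infty$ and
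\[
\#H_1(M_n;\Zp)=p^{\lambda_\tM n+\mu_\tM p^n+\nu}\qquad(n\gg0)
\]
for a constant $\nu$ (\cite[Theorem 4.9, Proposition 4.11, Lemma 4.12]{U1}). So these are the usual invariants.

We regard $\Lambda$ as a local system on $W$ by $g\mapsto t^{\tau(g)}$. Note that $H_0(W;\Lambda)=\Lambda/(T)$.

\begin{lem}\label{H}
We have $\cH_\tM\cong H_1(W;\Lambda)$. If $\mu_\tM<\infty$, then $H_i(W;\Lambda)=0$ for $i\geq2$, and so $[C(W;\Lambda)]\doteq\Delta_\tM/T$.
\end{lem}

\begin{proof}
Let $W_n\subset M_n$ be the preimage of $W$. Inverse limits are exact on compact modules, so $H_1(W;\Lambda)=\varprojlim H_1(W_n;\Zp)$. The kernel of the surjection $H_1(W_n;\Zp)\to H_1(M_n;\Zp)$ is generated by meridians. For $n\gg0$, each meridian of level $n+1$ maps to $p$ times a meridian of level $n$. Hence these kernels have inverse limit zero. Finally, $W$ collapses to a 2-complex of Euler characteristic zero. So $H_2(W;\Lambda)$ is torsion-free and has the same rank as $H_1(W;\Lambda)$.
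\end{proof}

Let $K\subset W$ be a knot. If $\tau(K)\neq0$, its preimage in $M_n$ has $s(K):=p^{v_p(\tau(K))}$ components for $n\gg0$, and $K$ is called \emph{infinitely inert}. If $\tau(K)=0$, then $K$ is \emph{totally decomposed}, and we put $s(K)=0$.

\subsection{Determinants and duality}\label{det}
Let $X$ be a compact connected oriented 3-manifold bounded by $b\geq1$ tori. Let $\tau:\pi_1(X)\to\Zp$ have dense image, and let $\chi:\pi_1(X)\to\langle\zeta\rangle$ be a surjective character, where $\zeta^p=1$. Put $\varphi(g)=\chi(g)t^{\tau(g)}\in\Lambda[\zeta]^\times$.

The manifold $X$ is simple homotopy equivalent to a 2-complex with one vertex, $r+1$ edges and $r$ faces. Fix an edge $x$ with $\tau(x)\in\Zp^\times$. Delete the column of $x$ from the Fox Jacobian, apply $\varphi$, and let $D_\chi\in\Lambda[\zeta]$ be the determinant. Clearly
\begin{equation}\label{cong}
D_\chi\equiv D_1\pmod\pi .
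\end{equation}
In the twisted chain complex $C(X;\varphi)$, the vertex and $x$ span a subcomplex with differential $\varphi(x)-1$. The quotient complex is given by the square matrix above. Hence $C(X;\varphi)$ has torsion homology if and only if $D_\chi\neq0$. In that case $D_\chi/(\varphi(x)-1)$ is its Reidemeister torsion, and
\begin{equation}\label{tors}
[C(X;\varphi)]\doteq\Nm\bigl(D_\chi/(\varphi(x)-1)\bigr).
\end{equation}
For $\chi=1$ we get $D_1\doteq\cha H_1(X;\Lambda)$, as in Lemma \ref{H}.

We use the duality theorem for torsions with its sign. For links in $S^3$ it is the symmetry of Torres.

\begin{thm}[Turaev \cite{Tur}; see also \cite{FKK}]\label{dual}
Let $X$ be as above, let $k$ be a field with involution, and let $\varphi:\pi_1(X)\to k^\times$ be a homomorphism with $\ol{\varphi(g)}=\varphi(g)^{-1}$ and $H_*(X;\varphi)=0$. Then the Reidemeister torsion $\theta$ of $(X,\varphi)$ satisfies $\ol\theta=(-1)^b\varphi(g)\theta$ for some $g\in\pi_1(X)$.
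\end{thm}

For the involution $t\mapsto t^{-1}$, $\zeta\mapsto\zeta^{-1}$, this gives
\begin{equation}\label{fe}
\ol{D_\chi}=(-1)^{b+1}\varphi(g)D_\chi\quad\text{for some }g\in\pi_1(X).
\end{equation}

\begin{lem}\label{parity}
{\rm(1)} If $p$ is odd, $\chi\neq1$ and $D_\chi\neq0$, then $\lambda(D_\chi)+\mu_\pi(D_\chi)\equiv b+1\pmod2$.

{\rm(2)} For any $p$ and any tower with $\mu_\tM<\infty$, the number $\lambda_\tM+1$ has the parity of the number of components of the preimage of $L$ in $M_1$.
\end{lem}

\begin{proof}
(1) Take $\pi=\zeta-\zeta^{-1}$, so that $\ol\pi=-\pi$. Write $D_\chi=\pi^kF_0$ with $F_0\equiv aT^j+\cdots\bmod\pi$ and $a\neq0$. Then $\ol{F_0}\equiv a(-T)^j+\cdots$, while $\varphi(g)\equiv1\bmod(\pi,T)$. So \eqref{fe} gives $(-1)^{k+j}=(-1)^{b+1}$ in $\F_p$.

(2) The operator $t$ has $\lambda_\tM$ eigenvalues on $\cH_\tM\otimes\ol\Q_p$. Apply \eqref{fe} with $X=W$ and $\chi=1$. It shows that the eigenvalues are permuted by $\alpha\mapsto\alpha^{-1}$. Comparing lowest terms in $T$, it also shows that the multiplicity of the eigenvalue $1$, plus one, has the parity of the number of components of $L$.

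Apply the last statement to the tower $\{M_{n+1}\}_n$ over $M_1$. This tower has the same module, with $t^p$ in place of $t$. We obtain the asserted parity for the number of eigenvalues with $\alpha^p=1$. The other eigenvalues satisfy $\alpha\neq\alpha^{-1}$, because $-1$ can be an eigenvalue only if $p=2$. So they occur in pairs.
\end{proof}

\section{Morphisms of branched $\Zp$-covers}

\begin{dfn}
Let $f_0:N\to M$ be a connected finite branched cover with branch link $\oS$. Each component of $\oS$ is either a component of $L$ or a knot in the interior of $W$. Put $W'=f_0^{-1}(W)$, and suppose that $\tau'=\tau\circ f_{0*}:\pi_1(W')\to\Zp$ has dense image. Then $\tau'$ defines a tower $\tN$ branched over $f_0^{-1}(L)$, with compatible covers $f_n:N_n\to M_n$. We call $f=\{f_n\}_n:\tN\to\tM$ a \emph{morphism} of degree $\deg(f)=\deg(f_0)$.

Put $\Sigma=\oS-L$, and let $X$ be the exterior of $L\cup\Sigma$. Let $\rho:\pi_1(X)\twoheadrightarrow G$ be the monodromy action on a fibre $\Omega$ of $f_0$. We call $f$ a \emph{$p$-morphism} if $G$ is a $p$-group.
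\end{dfn}

The Galois morphisms in this sense are the equivariant Galois morphisms of \cite[Definition 5.1, Proposition 5.2]{U1}. The density condition costs nothing. If the image of $\tau'$ has closure $p^k\Zp$, then $f_0$ lifts to $M_k$. We then get a morphism onto $\{M_{n+k}\}_n$, whose invariants are $\lambda_\tM$ and $p^k\mu_\tM$.

Let $f$ be a $p$-morphism. Below, $K$ runs over the components of $\Sigma$, and $K'$ over those of $f_0^{-1}(\Sigma)$. Let $e_{K'}$ be the branch index of $K'$ in $f_0$. Define
\[
R(f)=\sum_{K'}s(K')(e_{K'}-1),\qquad \kappa(f)=\sum_{\tau'(K')=0}v_p(e_{K'}).
\]
Thus $R(f)=\sum_w(e_w-1)$, where $w$ runs over the components of the preimage in $N_n$, $n\gg0$, of the infinitely inert part of $\oS$. When $\mu_\tM$ and $\mu_\tN$ are finite, define the \emph{defect}
\[
\delta(f)=\lambda_\tN-1-\deg(f)(\lambda_\tM-1)-R(f).
\]

\begin{lem}\label{comp}
{\rm(1)} A $p$-morphism is a composite of Galois morphisms of degree $p$.

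{\rm(2)} We have $R(f)=\deg(f)\sum_Ks(K)-\sum_{K'}s(K')$. This remains true if unbranched knots are added to $\Sigma$.

{\rm(3)} Let $f=f'\circ g$ be a $p$-morphism with $\deg(g)=p$. Then $\delta(f)=\delta(g)+p\,\delta(f')$ whenever these are defined. If $p$ is odd, then $\kappa(f)\equiv\kappa(g)+\kappa(f')\pmod2$.
\end{lem}

\begin{proof}
(1) A subgroup of a $p$-group is joined to the whole group by a chain of subgroups, each normal of index $p$ in the next.

(2) The degree $d_{K'}$ of $K'\to K$ is a power of $p$ by (1), and $\tau'(K')=d_{K'}\tau(K)$. So $s(K')=d_{K'}s(K)$. Now use $\sum_{K'\to K}e_{K'}d_{K'}=\deg(f)$.

(3) The first assertion follows from (2). For the second, branch indices multiply, and a knot is totally decomposed if and only if its image is. Moreover, the preimage of a knot under $g_0$ has $1$ or $p$ components.
\end{proof}

\section{Earlier forms of Kida's formula}

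Kida \cite{Kida} proved a Riemann--Hurwitz formula for the minus $\lambda$-invariants in a $p$-extension of CM-fields with $\mu=0$. Iwasawa \cite{Iw} reproved it by determining a Galois representation, and Sinnott \cite{Sin} by congruences between $p$-adic $L$-functions. Ueki carried Iwasawa's proof over to topology.

\begin{thm}[Ueki {\cite[Theorem 7.1]{U1}}]\label{Ueki}
Let $f:\tN\to\tM$ be a Galois $p$-morphism between towers of \QHS's. If $\oS$ is infinitely inert in $\tM$ and $\mu_\tM=0$, then $\mu_\tN=0$. If moreover no component of $\oS$ is inert in $f_0$, then \eqref{K} holds.
\end{thm}

For degree $p$, towers of \QHS's and $\mu_\tM=0$, the criterion for $\mu_\tN=0$ is also due to Ueki (\cite{U2}, \cite[Theorem 5.6]{U1}). Kataoka proved Kida-type formulas for ramified $\Zp$- and $\Zp^d$-covers of graphs, with a criterion of a similar shape (\cite{Ka2}, \cite{Ka3}).

Our proof of \eqref{K} reduces a determinant modulo $\pi$. This idea is not new. It underlies Murasugi's congruence for periodic knots \cite{Mur}, Sinnott's proof, Kataoka's treatment by perfect complexes \cite{Ka1}, and the mod $p$ formulas for twisted Alexander polynomials of knots in \cite{IMS}.

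For $\mu>0$, arithmetic versions of Kida's formula were obtained by Hachimori--Sharifi \cite{HS} and Lim \cite{Lim} under additional hypotheses, in Lim's case the conjectural $\mathfrak{M}_H(G)$-property. We know of no earlier statement of Theorem \ref{main} (3) or of the results of Section 6. The basic surgery used there is Levine's \cite{Lev}.

\section{Kida's formula for branched $\Zp$-covers}

\subsection{Main theorem and examples}

\begin{thm}\label{main}
Let $f:\tN\to\tM$ be any $p$-morphism.

{\rm(1)} We have $\mu_\tN=0$ if and only if $\mu_\tM=0$ and no component of $\oS$ is totally decomposed in $\tM$.

{\rm(2)} If $\mu_\tN=0$, then $\delta(f)=0$, that is, \eqref{K} holds.

{\rm(3)} If $\mu_\tN<\infty$, then $\mu_\tM<\infty$ and
\begin{equation}\label{C}
\delta(f)\equiv p(p-1)\bigl(\mu_\tN-\mu_\tM+\kappa(f)\bigr)\pmod{2(p-1)}.
\end{equation}
\end{thm}

For $p=2$, \eqref{C} says that $\delta(f)$ is even. For odd $p$, it says that $\delta(f)/(p-1)$ is an integer with the parity of $\mu_\tN-\mu_\tM+\kappa(f)$.

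\begin{cor}[Chevalley--Weil formula]\label{CW}
Let $f$ be a Galois $p$-morphism with $\mu_\tN=0$. Let $r_G$ be the regular character of $G$, and $I_K\subset G$ an inertia group of $K$. Then the character of $G$ on $\cH_\tN\otimes\Qp$ is
\[
1+(\lambda_\tM-1)\,r_G+\sum_{K\subset\Sigma}s(K)\bigl(r_G-\Ind_{I_K}^G1\bigr).
\]
\end{cor}

\begin{exa}
(1) Let $f_0:S^3\to S^3$ be induced by $(z_1,z_2)\mapsto(z_1^p,z_2^p)$, and let $L$ be the unknot $\{z_1=z_2\}$. Both components of $\oS=\{z_1z_2=0\}$ have $e_{K'}=d_{K'}=p$, so Theorem \ref{Ueki} does not apply. Here $\lambda_\tM=\mu_\tM=0$ and $R(f)=2p(p-1)$, so Theorem \ref{main} gives $\lambda_\tN=(p-1)^2$. Indeed, $f_0^{-1}(L)$ is the $(p,p)$-torus link, whose Alexander polynomial is $(t-1)(t^p-1)^{p-2}$.

(2) Let $L\cup\oS$ be the Whitehead link, and let $f_0$ be cyclic of degree $p$. Then $\lambda_\tM=\mu_\tM=R(f)=0$ and $\kappa(f)=1$. The Alexander polynomial of this link is $(t_1-1)(t_2-1)$, so Proposition \ref{fact} gives $\Delta_\tN\doteq p\,T^{p-1}$. Hence $\mu_\tN=1$ and $\delta(f)=2(p-1)$, in agreement with \eqref{C}.
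\end{exa}

\subsection{Proof for degree $p$}
Let $f$ be Galois of degree $p$ with $G=\langle\sigma\rangle$. Identify $\sigma$ with a primitive $p$-th root of unity $\zeta$, so that $\rho$ becomes a character $\chi$. We use the notation of Subsection \ref{det} for the exterior $X$ of $L\cup\Sigma$.

\begin{prop}\label{fact}
We have
\begin{align}
D_1&\doteq\Delta_\tM\prod_{K\subset\Sigma}\bigl(t^{\tau(K)}-1\bigr),\label{drill}\\
\Delta_\tN&\doteq\Delta_\tM\cdot\Nm\bigl(D_\chi/(\varphi(x)-1)\bigr).\label{artin}
\end{align}
\end{prop}

\begin{proof}
The map $H_1(X;\Lambda)\to\cH_\tM$ is surjective. So both sides of \eqref{drill} vanish if $\Delta_\tM=0$. Otherwise $H_2(W;\Lambda)=0$, and the Thom isomorphism for the pair $(W,X)$ gives an exact sequence
\[
0\to\bigoplus_K\Lambda/(t^{\tau(K)}-1)\to H_1(X;\Lambda)\to\cH_\tM\to0.
\]
This proves \eqref{drill}.

Triangulate $W$ with $\Sigma$ as a subcomplex, lift the triangulation to $W'$, and put $\Sigma'=f_0^{-1}(\Sigma)$. The group $G$ fixes $\Sigma'$ and permutes the other cells freely. So the kernel of the surjection $C(W';\Lambda)\to C(W;\Lambda)$ is $(\sigma-1)C(W';\Lambda)$. Multiplication by $\sigma-1$ identifies this kernel with
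\[
C':=C(W',\Sigma';\Lambda)\otimes_{\Lambda[G]}\Lambda[\zeta].
\]
By excision, $C'$ is homotopy equivalent to $C(X,\partial V;\varphi)$, where $V$ is the tubular neighborhood of $\Sigma$.

Consider a torus of $\partial V$ with meridian $m$ and longitude $\ell$. Its complex is the mapping cone of $\varphi(\ell)-1$ acting on the two-term complex with differential $\varphi(m)-1=\chi(m)-1\neq0$. It therefore has torsion homology, and its class $[\,\cdot\,]$ is $1$. This holds whether or not the knot is totally decomposed. Hence $C'$ has torsion homology exactly when $D_\chi\neq0$, and then $[C']\doteq[C(X;\varphi)]$.

The sequence $0\to C'\to C(W';\Lambda)\to C(W;\Lambda)\to0$ splits over $Q$ by the transfer. So the two sides of \eqref{artin} vanish together. If they do not vanish, \eqref{artin} follows from Lemma \ref{H} and \eqref{tors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for degree $p$]
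Put $k=\mu_\pi(D_\chi)$ and $s=\sum_Ks(K)$, so that $R(f)=(p-1)s$. The element $\varphi(x)-1$ has $\mu_\pi=0$ and $\lambda=1$. Thus \eqref{artin} and \eqref{norm} give
\begin{equation}\label{mu}
\mu_\tN=\mu_\tM+k.
\end{equation}
If this is finite, they also give $\lambda_\tN=\lambda_\tM+(p-1)(\lambda(D_\chi)-1)$, that is,
\begin{equation}\label{delta}
\delta(f)=(p-1)\bigl(\lambda(D_\chi)-\lambda_\tM-s\bigr).
\end{equation}

By \eqref{cong}, $k=0$ if and only if $D_1\not\equiv0\bmod p$. By \eqref{drill}, this means that $\mu_\tM=0$ and that $\tau(K)\neq0$ for all $K$. This proves (1). In that case $\lambda(D_\chi)=\lambda(D_1)=\lambda_\tM+s$, which proves (2).

We prove (3), first for odd $p$. Let $b_L$ and $b_\Sigma$ be the numbers of components of $L$ and $\Sigma$. Lemma \ref{parity} gives
\[
\lambda(D_\chi)+k\equiv b_L+b_\Sigma+1,\qquad \lambda_\tM\equiv b_L+1\pmod 2.
\]
Each nonzero $s(K)$ is odd, so $b_\Sigma\equiv s+\kappa(f)$. Hence $\lambda(D_\chi)-\lambda_\tM-s\equiv k+\kappa(f)\pmod 2$. By \eqref{mu} and \eqref{delta}, this is \eqref{C}.

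Now let $p=2$. Put $Y=f_0^{-1}(X)$, and let $n(Y)$ be the number of tori of $\partial Y$ on which $\tau'\bmod2$ is nonzero. A torus around $f_0^{-1}(L)$ is counted exactly when its knot has connected preimage in $N_1$. A torus around $K'$ is counted exactly when $s(K')$ is odd. So Lemmas \ref{parity} (2) and \ref{comp} (2) give
\[
\delta(f)\equiv\lambda_\tN+1+\sum_{K'}s(K')\equiv n(Y)\pmod2.
\]
Regard $\tau$ and $\chi$ as classes in $H^1(X;\F_2)$, and consider a torus of $\partial X$. If $\chi$ vanishes on it, the torus contributes $0$ or $2$ to $n(Y)$. Otherwise it contributes $1$ if the restriction of $\tau$ is neither $0$ nor $\chi$, and $0$ if not. So its contribution is odd exactly when $\tau\cup\chi$ is nonzero on it. Therefore $n(Y)\equiv\langle\tau\cup\chi,[\partial X]\rangle=0$.
\end{proof}

\subsection{Proof for degree $p$-power}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f$ as a composite of Galois morphisms of degree $p$. A knot in $W$ belongs to $\Sigma$ if and only if one of these steps is branched along a knot over it. A knot is totally decomposed if and only if its image is. So (1) follows from the case of degree $p$.

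By \eqref{mu}, all intermediate $\mu$-invariants are at most $\mu_\tN$. Now (2) follows by induction from Lemma \ref{comp} (3). The same lemma gives (3) for $p=2$. For odd $p$, the inductive hypothesis shows that $p-1$ divides $\delta(f')$. Hence $\delta(f)\equiv\delta(g)+\delta(f')\bmod 2(p-1)$. The right side of \eqref{C} is additive in the same way, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CW}]
Let $H\subset G$ be a subgroup. By Lemma \ref{H} and the transfer, the $H$-invariants of $\cH_\tN\otimes\Qp$ have dimension $\lambda_{\tN/H}$. Apply Theorem \ref{main} and Lemma \ref{comp} (2) to $\tN/H\to\tM$. We get
\[
\lambda_{\tN/H}=1+(\lambda_\tM-1)[G:H]+\sum_Ks(K)\bigl([G:H]-\#(H\backslash G/I_K)\bigr).
\]
So the two characters have the same average over every subgroup. Both take values in $\Qp\cap\Q(e^{2\pi i/\#G})=\Q$. A rational-valued character is constant on the generators of each cyclic subgroup, so it is determined by these averages.
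\end{proof}

\subsection{$\Zp^d$-covers}
Let $d\geq2$. Replace $\Zp$ by $\Zp^d$ as the target of $\tau$, and let $\Lambda$ be the completed group ring of $\Zp^d$, with group elements $t^a$. Following Cuoco--Monsky \cite{CM}, for $F=p^{\mu}F_0$ with $p\nmid F_0$, let $\lambda(F)$ be the number of prime factors of $F_0\bmod p$ of the form $t^a-1$ with $a\notin p\Zp^d$, counted with multiplicity. For $\tau(K)\neq0$, let $s(K)$ be the largest power of $p$ dividing $\tau(K)$, so that $\lambda(t^{\tau(K)}-1)=s(K)$. The other definitions are unchanged. For towers of \QHS's in which $L$ does not decompose, $\lambda_\tM$ and $\mu_\tM$ describe the growth of homology, by Tateno--Ueki \cite{TU}.

\begin{thm}
For a $p$-morphism of branched $\Zp^d$-covers with $d\geq 2$, Theorem \ref{main} {\rm(1)} holds. If $\mu_\tN=0$, then $\lambda_\tN=\deg(f)\lambda_\tM+R(f)$.
\end{thm}

\begin{proof}
Choose the edge $x$ with $\tau(x)\notin p\Zp^d$. The only change is that $H_0=\Zp$ now has characteristic element $1$. So $[C(W;\Lambda)]\doteq\Delta_\tM$ and $D_1\doteq(t^{\tau(x)}-1)\cha H_1(X;\Lambda)$. The proof of Proposition \ref{fact} gives \eqref{artin} unchanged, and \eqref{drill} with the extra factor $t^{\tau(x)}-1$ on the right. In degree $p$, the criterion follows from \eqref{cong} as before. If $\mu_\tN=0$, then $\lambda(D_\chi)=1+\lambda_\tM+s$, and so $\lambda_\tN=p\lambda_\tM+(p-1)s$. The general case follows by induction from Lemma \ref{comp} (1) and (2).
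\end{proof}

\section{Sharpness of the formula}

\subsection{Statements}
We return to $\Zp$-covers. Consider two morphisms with the same permutation group $G$. They have the \emph{same local monodromy} if the boundary tori of their exteriors $X$ can be identified so that the meridians and the restrictions of $(\rho,\tau)$ agree, up to conjugation in $G$. The local monodromy determines $R(f)$ and $\kappa(f)$. By Lemma \ref{parity} (2), it also determines the parity of $\lambda_\tM$.

\begin{thm}\label{nec}
In each of the following cases there is a family of morphisms with the same local monodromy for which $\mu_\tN<\infty$ and $\lambda_\tN$ is unbounded.

{\rm(1)} The base is any given tower $\tM$ with $0<\mu_\tM<\infty$. The morphisms are cyclic of degree $p$ (degree $4$ if $p=2$), and $\oS$ is one infinitely inert knot with inertia group $G$.

{\rm(2)} The base is any given tower $\tM$ with $\mu_\tM<\infty$. The morphisms are cyclic of degree $p$, and $\oS$ consists of one infinitely inert knot and one totally decomposed knot.

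{\rm(3)} The monodromy group is any given finite transitive permutation group that is not a $p$-group, and $\lambda_\tM=\mu_\tM=\mu_\tN=0$.

In {\rm(1)} and {\rm(2)}, if $\tM$ consists of \QHS's and $L$ has a totally branched component, then $\tN$ can be taken to consist of \QHS's.
\end{thm}

Consequently, a tower with $\mu_\tM<\infty$ has $\mu_\tM=0$ if and only if \eqref{K} holds for all cyclic $p$-morphisms onto it with infinitely inert branch link.

\begin{thm}\label{opt}
Let $f:\tN\to\tM$ be a $p$-morphism with $\deg(f)>1$, $\mu_\tN<\infty$ and $\rho(\Ker\tau)=G$. Then there is a constant $c$ with the following property. Let $\mu_0,\lambda_0,\mu_1,\lambda_1$ be integers with
\[
\min\{\mu_0,\ \lambda_0,\ \mu_1-\mu_0,\ \lambda_1-\lambda_0\}\geq c.
\]
There is a morphism with the local monodromy of $f$ and with invariants $(\mu_0,\lambda_0)$ downstairs and $(\mu_1,\lambda_1)$ upstairs if and only if $\lambda_0\equiv\lambda_\tM\pmod2$ and these four numbers satisfy \eqref{C}. If $\tN$ consists of \QHS's, the new towers can be taken to consist of \QHS's.
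\end{thm}

The condition $\rho(\Ker\tau)=G$ holds if $G$ is generated by inertia groups over $\Sigma$. It also holds if $f$ is Galois and $\tau$ has image $\Z$. Every nontrivial $p$-group occurs for some such $f$, by the first construction in the proof of Theorem \ref{nec} (3).

\begin{cor}\label{list}
Let $p$ be odd. Consider the Galois morphisms of degree $p$ between towers of \QHS's such that $L$ and $\oS$ are disjoint knots and $s(\oS)=1$. Their invariants are exactly the quadruples of nonnegative integers with $\lambda_\tM$ even that satisfy one of the following:

{\rm(i)} $\mu_\tM=\mu_\tN=0$ and $\lambda_\tN=p\lambda_\tM$;

{\rm(ii)} $0<\mu_\tM<\mu_\tN$ and $\lambda_\tN=\lambda_\tM+(p-1)j$, where $j\geq0$ and $j\equiv\mu_\tN-\mu_\tM\pmod2$.
\end{cor}

\begin{rem}
In Corollary \ref{list}, the formula \eqref{K} predicts $\lambda_\tN=p\lambda_\tM$. So the defect takes both signs, and it can be nonzero even when $\mu_\tN=p\mu_\tM$. For general local monodromy we do not classify the quadruples that violate the lower bound in Theorem \ref{opt}.
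\end{rem}

\subsection{Surgery}
Let $\tN$ be a tower with exterior $W'$ and $\mu_\tN<\infty$. Let $A\subset W'$ be a framed link with $r$ components, on each of which $\tau'$ vanishes. Surgery on $A$ gives a new tower $\tN^A$. Since $H_2(W';\Lambda)=0$, there is an exact sequence
\begin{equation}\label{mer}
0\to\Lambda^r\to H_1(W'-A;\Lambda)\to\cH_\tN\to0,
\end{equation}
where $\Lambda^r$ has the meridians $m_i$ as a basis. Over $Q$ the framing curves can be written as $\ell_i=\sum_j\Theta_{ij}m_j$. The matrix $\Theta$ is the \emph{equivariant linking matrix}. It is hermitian, and modulo $\Lambda$ it gives the Blanchfield pairing of the components (\cite{Bl}). The row of a null-homotopic component is computed by intersecting a null-homotopy with $A$.

\begin{lem}\label{surg}
We have $\Delta_{\tN^A}\doteq\Delta_\tN\det\Theta$. If $N_n$ is a \QHS, then $N_n^A$ is a \QHS\ if and only if the linking matrix $\Theta_n$ of the preimage of $A$ in $N_n$ is nonsingular.
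\end{lem}

\begin{proof}
Put $E=H_1(W'-A;\Lambda)$, so that $\cH_{\tN^A}=E/\langle\ell_i\rangle$. This is torsion exactly when $\det\Theta\neq0$. In that case, choose $a\neq0$ annihilating $\cH_\tN$. By \eqref{mer},
\[
a^r\Delta_{\tN^A}\doteq\cha(E/\langle a\ell_i\rangle)\doteq\Delta_\tN\det(a\Theta).
\]
The second assertion holds because $\Theta_n$ presents $H_1(N_n^A;\Q)$.
\end{proof}

Let $f$ be a morphism with $\rho(\Ker\tau)=G$. After scaling $\tau$ by a unit, the image of $(\rho,\tau)$ contains $G\times\Z$. We write its group ring as $\Z[G][t^{\pm1}]$, with the involution that inverts group elements. Call $h\in\Z[G][t^{\pm1}]$ \emph{admissible} if $h=i+z+\ol z$ for some $i\in\Z$ and $z\in\Z[G][t^{\pm1}]$.

We recall Levine's construction \cite{Lev}. A null-homotopic framed knot $A\subset X$ has an equivariant self-linking number in the group ring. Push a finger of $A$ along a loop with image $g$ and clasp it with $A$. This changes the self-linking number by $\pm(g+g^{-1})$ plus an integer, with either sign available. A change of framing adds any integer. Starting from a small unknot, we can thus realize every admissible $h$. For the preimage of $A$ in $W'$, the matrices $\Theta$ and $\Theta_n$ are those of $h$ acting on $\Lambda[\Omega]$ and $\Z[\Omega\times\Z/p^n\Z]$.

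\begin{prop}\label{mult}
Suppose that $\rho(\Ker\tau)=G$ and $\mu_\tN<\infty$. Let $h$ be admissible, with $F=\det(h\mid\Lambda[\Omega])\neq0$, and let $h(1)\in\Z[t^{\pm1}]$ be its image under $G\to1$. Then there is a morphism with the local monodromy of $f$ whose invariants are those of $h(1)\Delta_\tM$ downstairs and those of $F\Delta_\tN$ upstairs. If $\tN$ consists of \QHS's, so do the new towers.
\end{prop}

\begin{proof}
Perform surgery on a knot $A\subset X$ with self-linking number $h+p^B$, where $B$ is large. The pair $(\rho,\tau)$ extends over the surgery, and nothing changes near $\partial X$. Apply Lemma \ref{surg} upstairs and downstairs. Adding $p^B$ changes $F$ and its factor $h(1)$ only modulo $p^B$, so it does not change their invariants. It makes every $\Theta_n$ nonsingular once $p^B$ exceeds the sum of the absolute values of the coefficients of $h$.
\end{proof}

We put $u=2-t-t^{-1}=-T^2/t$. It satisfies $\ol u=u$, $\mu(u)=0$ and $\lambda(u)=2$.

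\subsection{Proof of Theorem \ref{nec}}

\begin{lem}\label{eta}
If $0<\mu_\tM<\infty$, there is a framed knot $J\subset W$ with $\tau(J)=0$ whose equivariant self-linking number $\eta\in Q$ has $\mu(\eta)<0$.
\end{lem}

\begin{proof}
Work over the discrete valuation ring $\Lambda_{(p)}$, in which $t^a-1$ is a unit for every $a\neq0$. The boundary of $W$ is acyclic over this ring. By Poincar\'e duality, the Blanchfield pairing with values in $Q/\Lambda_{(p)}$ is nonsingular on the nonzero torsion module $H_1(W;\Lambda_{(p)})$.

Scale $\tau$ so that $\tau(x)=1$ for some loop $x$. Since $t-1$ is a unit, the module is generated by the classes of commutators $[x,x']$. Hence it is generated by the subgroup $P$ of classes of loops in $\Ker\tau$. This subgroup is stable under $t$, which acts by conjugation by $x$.

Suppose that $\langle y,y\rangle=0$ for all $y\in P$. Applying this to $y+z$ and $ty+z$ gives $(t-t^{-1})\langle y,z\rangle=0$ for all $y,z\in P$. Since $t-t^{-1}$ is a unit, the pairing vanishes, which is a contradiction. So some $y\in P$ has $\langle y,y\rangle\neq0$, and we take a knot $J$ representing it.
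\end{proof}

For (1) and (2) we start from the following cyclic morphism $f$ of degree $q$, where $q$ is the degree in the statement. Let $S_0$ be a meridian of a component of $L$, pushed into $W$. Take a totally branched component if there is one. Let $\rho$ be the intersection number modulo $q$ with the meridian disc bounded by $S_0$. The meridian of $S_0$ maps to a generator $\sigma$ of $G$, so $\rho(\Ker\tau)=G$.

The manifold $W'$ consists of $q$ copies of $W$ glued to a solid torus along annuli. The solid torus and the annuli are acyclic over $Q$, because $\tau(S_0)\neq0$. Hence $\mu_\tN<\infty$. If the chosen component is totally branched, the preimage of $S_0$ in $M_n$ bounds a disc, and $N_n$ is a connected sum of $q$ copies of $M_n$. So $\tN$ consists of \QHS's under the hypothesis at the end of the theorem.

We use the standard fact that surgery on a framed knot together with a 0-framed meridian of it changes nothing. More precisely, it returns a solid torus containing both curves, relative to its boundary. Such a surgery in $W$ therefore preserves the tower $\tM$.

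\begin{proof}[Proof of {\rm(1)}]
Take $J$ from Lemma \ref{eta}, away from the disc bounded by $S_0$. Its lifts lie in the $q$ copies of $W$, so their equivariant linking matrix is the scalar $\eta$. Let $l\geq0$, let $c$ be a positive integer prime to $p$, and put
\[
z=c(\sigma-1)\,t\,u^l,\qquad h=z+\ol z.
\]

Start with a 0-framed meridian of $J$. Write $ctu^l$ as a sum of terms $\pm t^i$. For each term, add two clasps of opposite signs along parallel loops of class $t^i$. These two clasps cancel by an isotopy. Then push the finger forming the clasp of sign $\pm$ through $S_0$, so that its class becomes $\sigma t^i$. This is an isotopy in $W-J$, though not in $X-J$.

The resulting framed knot $A$ is still a 0-framed meridian of $J$ in $W$. In $X$ it is obtained from the original meridian by clasps. So it has a null-homotopy meeting $J$ once, and its self-linking number is $h$ plus an integer. This integer is zero, because the self-linking number in $W$, obtained by putting $\sigma=1$, is zero.

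Surgery on $J\cup A$ thus gives a new morphism $\tN'\to\tM$ with the same base and the same local monodromy. Upstairs,
\[
\Theta=\begin{pmatrix}\eta&1\\1&h\end{pmatrix}\quad\text{acting on }Q[G]^2.
\]
By Lemma \ref{surg},
\[
\Delta_{\tN'}\doteq\Delta_\tN\prod_{\zeta^q=1}\bigl(1-\eta\,h(\zeta)\bigr),\qquad h(\zeta)=c(\zeta-1)(t-\zeta^{-1}t^{-1})u^l.
\]

The factor for $\zeta=1$ is $1$. If $\zeta$ has order $q$, then $v_p(\zeta-1)<1\leq-\mu(\eta)$. So $\mu_\pi(\eta h(\zeta))<0$, and the factor is nonzero with $\lambda$-invariant
\[
\lambda(\eta h(\zeta))=\lambda(\eta)+\lambda(t-t^{-1})+2l.
\]
There remains $\zeta=-1$ when $p=2$. If $\mu(\eta)<-1$, the same formula holds. If $\mu(\eta)=-1$ and $l$ is large, then $\eta h(-1)\bmod2$ vanishes at $T=0$, and the factor has $\mu=\lambda=0$. So for large $l$ we have $\mu_{\tN'}<\infty$, and $\lambda_{\tN'}$ is independent of $c$ and tends to infinity with $l$.

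Suppose now that $\tN$ consists of \QHS's. Fix a large $l$, and choose $n$ with $p^n(p-1)>\lambda_{\tN'}$. For degree reasons, $\Delta_{\tN'}$ does not vanish at $t=\xi$ if $\xi$ is a $p$-power root of unity of order greater than $p^n$. For $\xi\neq1$, the $\xi$-eigenspace in $H_1(N'_m;\ol\Q_p)$ is a quotient of $(\cH_{\tN'}\otimes_{\Zp}\ol\Q_p)/(t-\xi)$. Hence all layers of $\tN'$ are \QHS's as soon as $N'_n$ is one.

The matrix $\Theta_n$ has identity blocks off the diagonal. Its upper left block is independent of $c$, and its lower right block is $c$ times a fixed matrix. So $\det\Theta_n$ is a polynomial in $c$ with value $\pm1$ at $c=0$. By Lemma \ref{surg}, all but finitely many $c$ will do.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $A\subset X$ be null-homotopic with self-linking number $h=u^l+p$. Choose a disc in $W$ that meets each of $A$ and $S_0$ transversely in one point. Let $J$ be its boundary, framed by the disc. In $W$ the knot $J$ is a 0-framed meridian of $A$, so surgery on $A\cup J$ preserves $\tM$.

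In $X$ the knot $J$ is homotopic to a meridian of $S_0$. So $(\rho,\tau)$ takes the value $(\sigma^{\pm1},0)$ on its framing curve and is trivial on its meridian. After the surgery, the core of the solid torus that replaces $J$ is therefore a totally decomposed branch knot. We obtain a morphism $\tN'\to\tM$ whose local monodromy is independent of $l$.

The preimage of the disc in $W'$ is a disc that meets each of the $p$ lifts of $A$ once. The tower $\tN'$ is obtained by surgery on these lifts and on the boundary of that disc. Hence
\[
\Theta=\begin{pmatrix}hI_p&\mathbf 1\\ \mathbf 1^{\mathsf T}&0\end{pmatrix},\qquad\det\Theta=-p\,h^{p-1},
\]
where $\mathbf 1$ is a column of ones. So $\lambda_{\tN'}=\lambda_\tN+2l(p-1)$. Moreover $\det\Theta_n=\pm\prod_{\xi^{p^n}=1}p\,h(\xi)^{p-1}$ is nonzero, because $h$ is positive on the unit circle.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $L\subset S^3$ be the unknot, and let $\oS$ consist of $r$ parallel meridians of $L$. Then $X=D\times S^1$, where $D$ is a disc with $r$ holes. Let $\tau$ be the projection to $\pi_1(S^1)=\Z$. Let $\rho$ send the $r$ free generators of $\pi_1(D)$ to nontrivial generators of $G$. Then $W'=D'\times S^1$ for a compact surface $D'$. So $\cH_\tM=0$ and $\cH_\tN=H_1(D';\Zp)$, which has $\mu=0$.

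Choose $g\in G$ of prime order $q\neq p$, and put
\[
\mathsf n=1+g+\dots+g^{q-1},\qquad h=q\bigl(\mathsf n+(q-\mathsf n)u^l\bigr).
\]
Then $\ol h=h$, and every element of order $2$ has an even coefficient in $h$. So $h$ is admissible. It acts as $q^2$ on the $g$-invariants of $Q[\Omega]$, and as $q^2u^l$ on the kernel of $\mathsf n$. This kernel is nonzero, because $g$ acts nontrivially. Proposition \ref{mult} now gives the family.
\end{proof}

\subsection{Proof of Theorem \ref{opt} and Corollary \ref{list}}

\begin{proof}[Proof of Theorem \ref{opt}]
The conditions are necessary by Lemma \ref{parity} (2) and Theorem \ref{main} (3).

For the converse, choose a normal subgroup $G_0\subset G$ of index $p$ containing the stabilizer of a point of $\Omega$. Let $\sigma$ generate $G/G_0$. Take integers $a,k\geq1$ and $l,j\geq0$, with $l$ even and $j\equiv pk\pmod2$. In $\Z[G/G_0][t^{\pm1}]$ put
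\[
h_0=p^{a-1}(1+\sigma+\dots+\sigma^{p-1})u^{l/2}+
\begin{cases}(\sigma-\sigma^{-1})^k(t-t^{-1})^j&(p\text{ odd}),\\ 2^{k-1}(1-\sigma)u^{j/2}&(p=2).\end{cases}
\]
Then $\ol{h_0}=h_0$. The value of $h_0$ at $\sigma=1$ has $(\mu,\lambda)=(a,l)$. Its value at a primitive $p$-th root of unity has $(\mu_\pi,\lambda)=(k,j)$.

Put $\mathsf n=\sum_{g\in G_0}g$. The element $h=2(\mathsf nh_0+\#G_0-\mathsf n)$ of $\Z[G][t^{\pm1}]$ is well defined and admissible. It acts as $2\#G_0\cdot h_0$ on $Q[\Omega]^{G_0}\cong Q[G/G_0]$, and as $2\#G_0$ on the kernel of $\mathsf n$. Put $v=v_p(2\#G_0)$. By Proposition \ref{mult} and \eqref{norm}, we realize the invariants
\begin{equation}\label{real}
\begin{aligned}
\mu_0&=\mu_\tM+v+a,&\lambda_0&=\lambda_\tM+l,\\
\mu_1&=\mu_\tN+v\deg(f)+a+k,&\lambda_1&=\lambda_\tN+l+(p-1)j.
\end{aligned}
\end{equation}

Given a quadruple as in the theorem, solve \eqref{real} for $a,l,k,j$. These are positive if $c$ is large, the first three are integers, and $l$ is even. Subtract \eqref{C} for $f$ from \eqref{C} for the quadruple. We get
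\[
(p-1)j-l(\deg(f)-1)\equiv p(p-1)\bigl(v(\deg(f)-1)+k\bigr)\pmod{2(p-1)}.
\]
Both $l(\deg(f)-1)$ and $p(p-1)(\deg(f)-1)$ are divisible by $2(p-1)$. So $j$ is an integer with $j\equiv pk\pmod2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Here $R(f)=p-1$ and $\kappa(f)=0$, so $\delta(f)=\lambda_\tN-p\lambda_\tM$. By Lemma \ref{parity} (2), $\lambda_\tM$ is even. If $\mu_\tM=0$, then Theorem \ref{main} gives (i). If $\mu_\tM>0$, then $\mu_\tN>\mu_\tM$ by \eqref{cong}, \eqref{drill} and \eqref{mu}. Also $\lambda_\tN\geq\lambda_\tM$, because $\cH_\tN\otimes\Qp\to\cH_\tM\otimes\Qp$ is surjective by the transfer. Now \eqref{C} gives (ii).

Conversely, start with the Hopf link $L\cup\oS\subset S^3$. Every layer of both towers is $S^3$, so all the invariants vanish. Proposition \ref{mult} with $h=u^{l/2}$, for even $l\geq0$, realizes (i). In \eqref{real} we have $G_0=1$ and $v=0$, and so every quadruple in (ii) is realized.
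\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. \textbf{65} (1957), 340--356.

\bibitem{CM} A.~A. Cuoco and P.~Monsky, \emph{Class numbers in $\Zp^d$-extensions}, Math. Ann. \textbf{255} (1981), 235--258.

\bibitem{FKK} S.~Friedl, T.~Kim, and T.~Kitayama, \emph{Poincar\'e duality and degrees of twisted Alexander polynomials}, Indiana Univ. Math. J. \textbf{61} (2012), 147--192.

\bibitem{HS} Y.~Hachimori and R.~Sharifi, \emph{On the failure of pseudo-nullity of Iwasawa modules}, arXiv:math/0406366.

\bibitem{HMM} J.~Hillman, D.~Matei, and M.~Morishita, \emph{Pro-$p$ link groups and $p$-homology groups}, arXiv:math/0505433.

\bibitem{IMS} K.~Ishikawa, T.~Morifuji, and M.~Suzuki, \emph{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

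\bibitem{Iw} K.~Iwasawa, \emph{Riemann--Hurwitz formula and $p$-adic Galois representations for number fields}, T\^ohoku Math. J. \textbf{33} (1981), 263--288.

\bibitem{KM} T.~Kadokami and Y.~Mizusawa, \emph{Iwasawa type formula for covers of a link in a rational homology sphere}, J. Knot Theory Ramifications \textbf{17} (2008), 1199--1221.

\bibitem{Ka1} T.~Kataoka, \emph{Kida's formula via Selmer complexes}, arXiv:2401.07036.

\bibitem{Ka2} T.~Kataoka, \emph{Kida's formula for graphs with ramifications}, arXiv:2407.16934.

\bibitem{Ka3} T.~Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Zp$-coverings of graphs}, arXiv:2606.03579.

\bibitem{Kida} Y.~Kida, \emph{$l$-extensions of CM-fields and cyclotomic invariants}, J. Number Theory \textbf{12} (1980), 519--528.

\bibitem{Lev} J.~Levine, \emph{A characterization of knot polynomials}, Topology \textbf{4} (1965), 135--141.

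\bibitem{Lim} M.~F. Lim, \emph{Some remarks on Kida's formula when $\mu\neq0$}, arXiv:2012.08699.

\bibitem{Mor} M.~Morishita, \emph{Knots and primes}, Universitext, Springer, 2012.

\bibitem{Mur} K.~Murasugi, \emph{On periodic knots}, Comment. Math. Helv. \textbf{46} (1971), 162--174.

\bibitem{Sin} W.~Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. \textbf{53} (1984), 3--17.

\bibitem{TU} S.~Tateno and J.~Ueki, \emph{The Iwasawa invariants of $\Zp^d$-covers of links}, arXiv:2401.03258.

\bibitem{Tur} V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progr. Math. \textbf{208}, Birkh\"auser, 2002.

\bibitem{U1} J.~Ueki, \emph{On the Iwasawa invariants for links and Kida's formula}, arXiv:1605.09036.

\bibitem{U2} J.~Ueki, \emph{On the Iwasawa $\mu$-invariants of branched $\Zp$-covers}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{92} (2016).

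\end{thebibliography}

\end{document}
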